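\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rn}{\mathbb R^{n}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\La}{\mathcal L}
\newcommand{\HT}{\mathcal H}
\newcommand{\w}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ind}{\mathbf 1}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sh}{Sh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fourier integral operators on spaces for decoupling]{Sharp bounds for Fourier integral operators on function spaces for decoupling}
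\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact loss of derivatives of Fourier integral operators on the function spaces for decoupling $\La^{q,p}_{W,s}(\Rn)$, for all $p,q\in[1,\infty)$. For compactly supported operators it equals $\frac r2|\frac1p-\frac1q|$, where $r$ is the maximal rank of the derivative of the outgoing direction with respect to the incoming position. The endpoint is attained, and the rank need not be constant. We also find the exact growth of the Euclidean half-wave group on these spaces, and we classify the metrics whose geodesic flow causes no loss.
\end{abstract}

\maketitle

\section{Introduction}

This article shows that the behavior of a Fourier integral operator on the function spaces for decoupling is governed by a single integer attached to its canonical transformation.

\subsection{Setting}

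Let $n\geq2$, $p,q\in[1,\infty)$ and $s\in\R$. Hassell, Portal, Rozendaal and Yung \cite{HPRY} introduced the space $\La^{q,p}_{W,s}(\Rn)$, which we abbreviate to $\La^{q,p}_s$. Its norm is
\begin{equation}\label{eq:norm}
\|f\|_{\La^{q,p}_s}=\|\rho(D)f\|_{L^p}+\Big(\int_{\Sn}\|\ph_\w(D)f\|_{\HT^{s,p}}^q\,d\w\Big)^{1/q}.
\end{equation}
Here $\rho\in C_c^\infty(\Rn)$ equals $1$ for $|\xi|\leq2$, and the $\ph_\w$ are the parabolic cutoffs recalled in Section \ref{subsec:packets}. The space $\HT^{s,p}$ is $W^{s,p}(\Rn)$ for $p>1$, and the local Hardy--Sobolev space for $p=1$. On a dyadic frequency annulus, \eqref{eq:norm} is a multiple of the right-hand side of the $\ell^qL^p$ decoupling inequality. For $p=q$ one obtains the Hardy spaces for Fourier integral operators (FIOs) of Smith \cite{Smith} and Hassell, Portal and Rozendaal \cite{HPR}, on which FIOs of order zero are bounded.

For $p\neq q$ the picture is given by \cite[Theorem 1.1]{HPRY}. The propagators $e^{it\sqrt{-\Delta}}$ preserve $\La^{q,p}_s$, with a norm that is $O((1+|t|)^N)$ for an unspecified $N$, whereas a particular change of coordinates does not. For general FIOs and $q>p$, a loss of at most $\frac{n+1}2(\frac1p-\frac1q)$ derivatives is stated in \cite[Corollary 6.6 and Remark 6.8]{HPRY}. This leaves open which FIOs preserve the spaces, how much the others lose, and what the best $N$ is. We answer these questions.

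Related phenomena are known on other scales. Cordero, Nicola and Rodino studied FIOs on modulation spaces \cite{CNR10} and on Fourier--Lebesgue spaces \cite{CNR09}. On the latter, Nicola \cite{Nicola} expressed the loss through the rank of the spatial Hessian of the phase, assuming the existence of an affine fibration. That assumption parallels the smooth factorization condition of Seeger, Sogge and Stein \cite{SSS}. No such assumption will be needed here.

\subsection{Main results}

Write $Z:=\Rn\times\Sn$ for the cosphere bundle, and $\pi(x,\w):=\w$. By a \emph{contact transformation} we mean a diffeomorphism $\chi:U\to V$ between open subsets of $Z$ that is induced by a homogeneous canonical transformation. Its \emph{angular rank} is
\[
r_\chi(y,\nu):=\rank\partial_y\big(\pi\chi(y,\nu)\big)\in\{0,\dots,n-1\},\qquad r(\chi):=\max_U r_\chi .
\]
The class $I^m(\chi)$ of FIOs of order $m$ associated with $\chi$ is specified in Definition \ref{def:FIO}. It contains the compactly supported operators of type $(1,0)$, and the operators of type $(1/2,1/2,1)$ in standard form with compact spatial support. Every compactly supported FIO associated with a local canonical graph is a finite sum of such operators.

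\subsubsection{Boundedness of Fourier integral operators}

\begin{theorem}\label{thm:main}
Let $p,q\in[1,\infty)$, $s,m\in\R$ and $T\in I^m(\chi)$. Then
\begin{equation}\label{eq:main}
T:\La^{q,p}_{s+m+\gamma}\to\La^{q,p}_s
\end{equation}
is bounded for $\gamma=\frac{r(\chi)}2\big|\frac1p-\frac1q\big|$. Conversely, if $T$ is of type $(1,0)$ and elliptic at $c\in U$, and if \eqref{eq:main} is bounded for some $\gamma\in\R$, then $\gamma\geq\frac{r_\chi(c)}2\big|\frac1p-\frac1q\big|$.
\end{theorem}

Thus, for $p\neq q$, all operators in $I^0(\chi)$ preserve $\La^{q,p}_s$ if and only if the outgoing direction is locally a function of the incoming direction alone. The planar counterexample of \cite{HPRY} loses exactly $\frac12|\frac1p-\frac1q|$ derivatives; the lower bound in that case is implicit in their proof. Every value of $r$ occurs, for instance for the change of coordinates $x\mapsto x+(x_1^2+\dots+x_r^2)e_n$.

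The exponents may also differ on the two sides.

\begin{theorem}\label{thm:offdiag}
Let $1\leq p_1\leq p_2<\infty$ and $q_1,q_2\in[1,\infty)$. Let $\Lambda$ be the distance between the interval with endpoints $\frac1{p_1},\frac1{p_2}$ and the interval with endpoints $\frac1{q_1},\frac1{q_2}$, and set
\[
\gamma(r):=\frac{n+1}2\Big(\frac1{p_1}-\frac1{p_2}\Big)+\frac{n-1}2\Big(\frac1{q_1}-\frac1{q_2}\Big)_++\frac r2\Lambda .
\]
Then every $T\in I^m(\chi)$ is bounded from $\La^{q_1,p_1}_{s+m+\gamma}$ to $\La^{q_2,p_2}_s$ for $\gamma=\gamma(r(\chi))$ and all $s\in\R$. If $T$ is of type $(1,0)$ and elliptic at $c$, then $\gamma\geq\gamma(r_\chi(c))$ is necessary.
\end{theorem}

Both theorems are proved in Section \ref{sec:bounded}. We do not treat $p_1>p_2$. For operators without compact spatial support, see Remark \ref{rem:global}.

\subsubsection{Wave equations}

Set $s(p):=\frac{n-1}2|\frac12-\frac1p|$.

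\begin{theorem}\label{thm:growth}
For all $p,q\in[1,\infty)$ and $s\in\R$,
\[
\|e^{it\sqrt{-\Delta}}\|_{\La^{q,p}_s\to\La^{q,p}_s}\eqsim(1+|t|)^{2s(p)}\qquad(t\in\R).
\]
\end{theorem}

The Besov space analogue is due to Rozendaal and Schippa \cite{RS}. The necessity of this exponent is noted in \cite[Remark 5.2]{HPRY}, where the upper bound is announced for $p=q$.

It is suggested in \cite{HPRY} that variable-coefficient propagators are generically unbounded when $p\neq q$. For uniformly elliptic operators on $\Rn$ and small times, there are in fact no exceptions.

\begin{theorem}\label{thm:rigid}
Let $L=-\sum_{i,j}\partial_ig^{ij}\partial_j$ be uniformly elliptic on $\Rn$, with real symmetric coefficients that are bounded together with all their derivatives. Let $p,q\in[1,\infty)$ with $p\neq q$, and $s\in\R$. If $e^{it\sqrt L}$ is bounded on $\La^{q,p}_s$ for a sequence of nonzero times tending to $0$, then the $g^{ij}$ are constant.
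\end{theorem}

Locally there are exceptions, such as the half-space model of hyperbolic space. Proposition \ref{prop:metrics} lists all of them.

\subsection{Techniques}

We first describe $\La^{q,p}_s$ by a maximal function of Peetre type \cite{Peetre}, in a way that includes $p=1$ and $q=1$. A variant of the off-singularity bounds of \cite{HPR} then reduces Theorem \ref{thm:main} to an estimate for composition with $\chi$ on mixed-norm spaces.

That estimate rests on two facts. First, the wave packets of angular width $\delta$ with a given outgoing direction come from only $O(\delta^{-r})$ incoming directions. We prove this without a constant rank hypothesis, by means of Vitushkin's variations and Yomdin's quantitative Sard theorem \cite{Yom83,Yom85,YC}. Second, all frequency scales can be summed at the critical order. For this we split off a factor that depends only on the direction, and control it by a maximal function on the sphere adapted to $\chi$. This step is the main new ingredient. The lower bounds refine the wave packet construction of \cite[Section 5.2]{HPRY}.

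\subsection{Organization}

Section \ref{sec:prelim} contains preliminaries. Section \ref{sec:packets} provides the maximal function characterization and a pointwise bound for FIOs. The composition estimate is proved in Section \ref{sec:comp}, and applied in Section \ref{sec:bounded}. Section \ref{sec:wave} concerns wave equations.

\subsection{Notation and terminology}

We write $\Z_+=\{0,1,\dots\}$, $\hat\xi=\xi/|\xi|$, $\lb\xi\rb=(1+|\xi|^2)^{1/2}$ and $|D|=\sqrt{-\Delta}$. The projection onto $\w^\perp$ is $\Pi_\w^\perp$, and $|x|_\w:=|\w\cdot x|^{1/2}+|\Pi_\w^\perp x|$. The measure $d\w$ has total mass one, and the pairing $\lb f,g\rb$ is conjugate linear in $g$. A \emph{bump adapted to} a box is a function that becomes uniformly smooth, with uniformly bounded support, when the box is mapped affinely onto the unit cube. Implicit constants never depend on frequency scales or on points of $Z$.

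\section{Preliminaries}\label{sec:prelim}

In this section we set up the geometry of $Z$, two maximal inequalities, and our class of operators.

\subsection{The cosphere bundle}

For $z=(x,\w)$ and $z'=(y,\nu)$ in $Z$, set
\[
d(z,z')^2:=|\w\cdot(x-y)|+|\nu\cdot(x-y)|+|x-y|^2+|\w-\nu|^2 .
\]
This quasi-metric is equivalent to the metric used in \cite{Smith,HPR}. Either of the first two terms may be omitted, up to constants. A ball of radius $\delta\leq1$ has measure comparable to $\delta^{2n}$. A contact transformation $\chi:U\to V$ preserves $\w\cdot dx$ up to a positive factor, so Taylor's formula gives
\begin{equation}\label{eq:bilip}
d(\chi z,\chi z')\eqsim d(z,z')\quad\text{on compact subsets of }U.
\end{equation}
The map $(\pi,\pi\chi)$ has rank $n-1+r_\chi(z)$ at $z$. This description is symmetric, so
\begin{equation}\label{eq:inverse}
r_{\chi^{-1}}(\chi z)=r_\chi(z).
\end{equation}

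Points of $X:=\Z_+\times Z$ are written $\ba=(k,z)$ and $\bb=(l,z')$, and $X$ carries the measure $d\bb:=\sum_l2^{ln}dz'$. Set
\[
w_k(z,z'):=1+2^kd(z,z')^2,\qquad \Omega(\ba,\bb):=2^{|k-l|}+2^{\max(k,l)}d(z,z')^2 .
\]
Then $\Omega(\ba,\bb)=w_k(z,z')$ if $k=l$, and for $N>n$ one has
\begin{equation}\label{eq:Omega}
\Omega(\ba,\bb')\lesssim\Omega(\ba,\bb)\Omega(\bb,\bb'),\qquad\int_X\Omega(\ba,\bb)^{-N}d\bb\lesssim1.
\end{equation}

\subsection{Maximal inequalities}

We view a function $F$ on $X$ as a sequence $(F_k)_k$ of functions on $Z$, and write
\[
\|F\|_{q,p,u}:=\|F\|_{L^q_\w(L^p_x(\ell^u_k))},\qquad \|F\|_{q,p;s}:=\|(2^{ks}F_k)_k\|_{q,p,2}.
\]
For $G\geq0$ on $Z$, let
\[
P_kG(z):=2^{kn}\int_Zw_k(z,z')^{-2n-2}G(z')\,dz'.
\]

\begin{lemma}\label{lem:P}
If $p,q,u\in(0,\infty)$ and $0<t<\min(p,q,u)$, then
\[
\big\|\big((P_k|F_k|^t)^{1/t}\big)_k\big\|_{q,p,u}\lesssim\|F\|_{q,p,u}.
\]
\end{lemma}

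\begin{proof}
We follow \cite[Theorem 3.4]{HPRY}, and may assume $t=1$. Since
\[
w_k(z,z')^2\gtrsim(1+2^k|\w-\nu|^2)(1+2^k|x-y|_\nu^2),
\]
we have $P_kG\lesssim MM'G$. Here $M'$ applies to $G(\cdot,\nu)$ the Hardy--Littlewood maximal operator for $|\cdot|_\nu$, and $M$ is the maximal operator on $\Sn$. By the Fefferman--Stein inequality \cite[Chapter II]{Stein}, $M'$ is bounded on $L^p(\ell^u)$, uniformly in $\nu$ by rotation. The operator $M$ is bounded on $L^q(\Sn;E)$ for $1<q<\infty$ and every UMD function lattice $E$ \cite{RdF,Tozoni}, in particular for $E=L^p(\ell^u)$.
\end{proof}

\begin{lemma}\label{lem:A}
Let $p,q\in[1,\infty)$, $s\in\R$ and $N\geq2n+3+|s|$. Set
\[
\mathcal A_NF(\ba):=\Big(\int_X\Omega(\ba,\bb)^{-N}|F(\bb)|^{1/2}d\bb\Big)^2 .
\]
Then $\|\mathcal A_NF\|_{q,p;s}\lesssim\|F\|_{q,p;s}$.
\end{lemma}

\begin{proof}
As $\Omega(\ba,\bb)\geq\max(2^{|k-l|},w_l(z,z'))$, we have
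\[
(2^{ks}(\mathcal A_NF)_k)^{1/2}\leq\sum_l2^{-|k-l|}P_l|2^{ls}F_l|^{1/2}.
\]
Apply Young's inequality in $\ell^4$, and Lemma \ref{lem:P} with $t=1/2$.
\end{proof}

Call $F:X\to[0,\infty)$ \emph{tame} if $F_k(z)\leq C_0w_k(z,z')^{C_0}F_k(z')$ for some $C_0$ and all $k,z,z'$. Constants below may depend on $C_0$. Positive powers of tame functions are tame, and so is $(P_kG_k)_k$ whenever it is finite.

Let $F$ be tame, let $K\subseteq U$ be compact, and let $K'\subseteq U$ be a compact neighborhood of $K$. If $t>0$ and $At\geq2n+2$, then
\begin{equation}\label{eq:local}
\sup_{c\in K}w_k(z,c)^{-A}F_k(\chi c)\lesssim\big(P_k(\ind_{K'}F_k^t\circ\chi)(z)\big)^{1/t}\qquad(z\in Z).
\end{equation}
Indeed, for a small fixed $\varepsilon$, the ball of radius $\varepsilon2^{-k/2}$ around $c$ lies in $K'$. On this ball, $w_k(z,\cdot)$ and $F_k\circ\chi$ are comparable to their values at $c$, by \eqref{eq:bilip}.

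\subsection{Fourier integral operators}

The class $S^m_{1/2,1/2,1}\supseteq S^m_{1,0}$ from \cite{HPR} consists of the $a\in C^\infty(\R^{2n})$ satisfying
\[
|(\hat\eta\cdot\partial_\eta)^j\partial_x^\beta\partial_\eta^\alpha a(x,\eta)|\lesssim_{\alpha,\beta,j}\lb\eta\rb^{m-|\alpha|/2+|\beta|/2-j}.
\]

\begin{definition}\label{def:FIO}
Let $\chi:U\to V$ be a contact transformation. Then $I^m(\chi)$ consists of the finite sums of operators of the following two kinds.
\begin{enumerate}
\item[(a)] FIOs of order $m$ and type $(1,0)$ with compactly supported kernel, associated with the graph of $\chi$, whose wave front relation lies over a compact subset of $U$.
\item[(b)] Operators in \emph{standard form}
\[
Tf(x)=(2\pi)^{-n}\int_{\Rn}e^{i\Phi(x,\eta)}a(x,\eta)\widehat f(\eta)\,d\eta .
\]
Here $\Phi\in C^\infty(\Rn\times(\Rn\setminus\{0\}))$ is real and positively homogeneous of degree one in $\eta$. The symbol $a\in S^m_{1/2,1/2,1}$ is supported, for $\eta\neq0$, in a conic set $\Gamma$ with compact base. On $\Gamma$ we require $\det\partial^2_{x\eta}\Phi\neq0$ and $\chi(\partial_\eta\Phi,\hat\eta)=(x,\partial_x\Phi/|\partial_x\Phi|)$.
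\end{enumerate}
An operator as in (a) is \emph{elliptic at} $c\in U$ if its principal symbol is elliptic of order $m$ in a conic neighborhood of $(\chi c,c)$.
\end{definition}

In case (b), $r_\chi$ is the rank of $\partial_x^2\Phi$ followed by the projection along $\partial_x\Phi$.

We use the following standard reduction (see \cite[Proposition 25.3.3]{Hor} or \cite[Proposition 6.2.4]{Sogge}). Up to an operator with kernel in $C_c^\infty(\R^{2n})$, an operator as in (a) is a finite sum of products
\begin{equation}\label{eq:factor}
T_1S,\qquad Sf=h\cdot(f\circ\kappa).
\end{equation}
Here $h\in C_c^\infty(\Rn)$, $\kappa$ is a diffeomorphism of $\Rn$, and $T_1$ is in standard form with a symbol that vanishes for $|\eta|\leq1$. The operator $S$ is itself in standard form, with phase $\kappa(x)\cdot\eta$. If $\chi_2$ denotes its contact transformation, then $T_1\in I^m(\chi\circ\chi_2^{-1})$.

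\section{Wave packet transforms}\label{sec:packets}

In this section we transfer both the norm \eqref{eq:norm} and the action of an FIO to $X$.

\subsection{Wave packets}\label{subsec:packets}

The family $(\ph_\w)_{\w\in\Sn}$ of \cite[Section 3.1]{HPRY} is non-negative, smooth in $\xi$ and jointly measurable. It satisfies
\[
\supp\ph_\w\subseteq\{|\xi|\geq\tfrac14,\ |\hat\xi-\w|\leq|\xi|^{-1/2}\},\qquad
|(\w\cdot\partial_\xi)^j\partial_\xi^\alpha\ph_\w(\xi)|\lesssim|\xi|^{\frac{n-1}4-\frac{|\alpha|}2-j},
\]
and $\int_{\Sn}\ph_\w(\xi)^2d\w=1$ for $|\xi|\geq1$.

Fix real radial Littlewood--Paley functions with $\sum_{k\geq0}\beta_k^2=1$, where $\beta_0$ is supported in $\{|\xi|\leq2\}$, and $\beta_k$ in $\{2^{k-1}\leq|\xi|\leq2^{k+1}\}$ for $k\geq1$. Set $\psi_{0,\w}:=\beta_0$ and $\psi_{k,\w}:=\beta_k\ph_\w$ for $k\geq1$. Then $2^{-k(n-1)/4}\psi_{k,\w}$ is a bump adapted to a box of length $2^k$ along $\w$ and width $2^{k/2}$. For $\ba=(k,(x,\w))$ and $f\in\mathcal S'(\Rn)$, let
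\[
\widehat{\phi_\ba}(\xi):=e^{-ix\cdot\xi}\psi_{k,\w}(\xi),\qquad Wf(\ba)=W_kf(x,\w):=\lb f,\phi_\ba\rb=\psi_{k,\w}(D)f(x).
\]
Since $\sum_k\int\psi_{k,\w}^2d\w=1$, we have
\begin{equation}\label{eq:repro}
f=\int_X2^{-ln}Wf(\bb)\phi_\bb\,d\bb\quad\text{weakly},\qquad\|f\|_2^2=\int_X2^{-ln}|Wf(\bb)|^2d\bb .
\end{equation}
Integration by parts gives, for every $N$,
\begin{align}
|\phi_\ba(v)|&\lesssim2^{k\frac{3n+1}4}\big(1+2^k|\w\cdot(v-x)|+2^k|v-x|^2\big)^{-N},\label{eq:decay}\\
|\lb\phi_\bb,\phi_\ba\rb|&\lesssim\ind_{|k-l|\leq1}\,2^{ln}\,\Omega(\ba,\bb)^{-N}.\label{eq:gram}
\end{align}
For \eqref{eq:gram}, note that $\psi_{k,\w}\psi_{l,\nu}=0$ unless $|k-l|\leq1$ and $|\w-\nu|\lesssim2^{-k/2}$.

\subsection{A maximal function characterization}

For $A>0$, let
\[
f^*(\ba)=f_k^*(z):=\sup_{\bb\in X}\Omega(\ba,\bb)^{-A}|Wf(\bb)| .
\]
By \eqref{eq:Omega}, $f^*(\bb)\lesssim\Omega(\ba,\bb)^Af^*(\ba)$. In particular, $f^*$ is tame if it is finite. The next proof uses a device of Str\"omberg and Torchinsky \cite{ST}. Related characterizations for $p=q$ appear in \cite{FLRS,LRS}.

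\begin{proposition}\label{prop:Peetre}
Let $p,q\in[1,\infty)$, $s\in\R$ and $A\geq4n+6+2|s|$. Then, for all $f\in\mathcal S'(\Rn)$,
\[
\|f\|_{\La^{q,p}_s}\eqsim\|Wf\|_{q,p;s}\eqsim\|f^*\|_{q,p;s}.
\]
\end{proposition}

\begin{proof}
The first equivalence is the Littlewood--Paley characterization of $\HT^{s,p}$, applied to each $\ph_\w(D)f$, together with two estimates for the low frequencies. These are
\[
\|\beta_0(D)\ph_\w(D)f\|_p\lesssim\|\beta_0(D)f\|_p\lesssim\|\rho(D)f\|_p,\qquad
\|\rho(D)f\|_p\lesssim\sum_{k\leq C}\|W_kf\|_{L^1_\w L^p_x},
\]
and the second one follows from \eqref{eq:repro}.

Clearly $|Wf|\leq f^*$. Suppose that $\|Wf\|_{q,p;s}<\infty$. By \eqref{eq:repro} and \eqref{eq:gram},
\[
|Wf(\ba)|\lesssim\int_{|k-l|\leq1}\Omega(\ba,\bb)^{-A}|Wf(\bb)|\,d\bb .
\]
H\"older's inequality now shows that $|W_kf|\lesssim2^{k(n-s)}\|Wf\|_{q,p;s}$, so $f^*$ is finite. The same bound and \eqref{eq:Omega} give
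\[
f^*(\ba)\lesssim\int_X\Omega(\ba,\bb)^{-A}|Wf(\bb)|\,d\bb\leq f^*(\ba)^{1/2}\int_X\Omega(\ba,\bb)^{-A/2}|Wf(\bb)|^{1/2}d\bb .
\]
Hence $f^*\lesssim\mathcal A_{A/2}Wf$, and Lemma \ref{lem:A} applies.
\end{proof}

\begin{corollary}\label{cor:embed}
Let $p,q_1,q_2\in[1,\infty)$, $s\in\R$ and $\sigma:=\frac{n-1}2(\frac1{q_1}-\frac1{q_2})_+$. Then $\La^{q_1,p}_{s+\sigma}\subseteq\La^{q_2,p}_s$ continuously.
\end{corollary}

\begin{proof}
For $q_1\geq q_2$ this is H\"older's inequality. For $q_1<q_2$ we use the usual truncation argument for Sobolev embeddings. Let $g(\w)$ be the $L^p(\ell^2)$ norm of $(2^{k(s+\sigma)}f_k^*(\cdot,\w))_k$, normalized so that $\|g\|_{q_1}=1$. Set $g_k(\w):=2^{k(s+\sigma)}\|f_k^*(\cdot,\w)\|_p\leq g(\w)$. By tameness, $g_k$ is comparable to a constant on each cap of radius $2^{-k/2}$, so $g_k\lesssim2^{k(n-1)/(2q_1)}$. Therefore
\[
\|(2^{ks}f_k^*(\cdot,\w))_k\|_{L^p(\ell^2)}\lesssim\sum_{k\in\Z}2^{-k\sigma}\min\big(g(\w),2^{k(n-1)/(2q_1)}\big)\lesssim g(\w)^{q_1/q_2}.
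\]
Take the $L^{q_2}$ norm in $\w$.
\end{proof}

\subsection{Operators on phase space}

The following lemma is a localized version of \cite[Theorem 5.1]{HPR}. We include a proof.

\begin{lemma}\label{lem:kernel}
Let $T\in I^m(\chi)$ be in standard form. Suppose that $a=0$ for $|\eta|\leq1$, or that $\Phi$ is linear in $\eta$. Set $K:=\{(\partial_\eta\Phi(v,\eta),\hat\eta)\mid(v,\eta)\in\Gamma\}$. Then, for every $N$,
\begin{equation}\label{eq:kernel}
|\lb T\phi_\bb,\phi_\ba\rb|\lesssim2^{km+ln}\sup_{c\in K}w_k(z,\chi c)^{-N}\,\Omega((k,c),\bb)^{-N}.
\end{equation}
\end{lemma}

\begin{proof}
With $z=(x,\w)$ and $z'=(y,\nu)$, we have to bound
\[
I:=\iint e^{i(\Phi(v,\eta)-y\cdot\eta)}\,b(v,\eta)\,d\eta\,dv,\qquad b(v,\eta):=a(v,\eta)\psi_{l,\nu}(\eta)\overline{\phi_\ba(v)}.
\]

\emph{Negligible terms.} A term that is $O(2^{-M(k+l)}(1+|x|+|y|)^{-M})$ for all $M$ satisfies \eqref{eq:kernel}. Since $v$ is bounded, \eqref{eq:decay} and integration by parts in $\eta$ give
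\[
|I|\lesssim_M2^{C(k+l)}(1+|x|+|y|)^{-M},
\]
with $C$ independent of $M$. This handles bounded $k$ and $l$. By taking a geometric mean, it also handles any term that is $O(2^{-M(k+l)})$ for all $M$.

Write $\phi_\ba$ as a Fourier integral in $\xi$. Integration by parts in $v$ gives the bound $O(2^{-M(k+l)})$ whenever $|\partial_v\Phi-\xi|\gtrsim2^k+2^l$ on the support of the integrand. As $|\partial_v\Phi|\eqsim|\eta|$ on $\Gamma$, this is the case if $|k-l|$ is large. For $k\geq1$ one has $\w\cdot\hat\xi\geq\frac12$, so it is also the case where $\w\cdot\partial_v\Phi\leq\frac14|\partial_v\Phi|$. After multiplying $a$ by a smooth cutoff of degree zero, we may thus assume that $k,l\geq1$, $|k-l|\lesssim1$, and $\w\cdot\partial_v\Phi\geq0$ on $\supp a$.

\emph{Integration by parts in $v$.} Write $\eta=2^l\lambda\nu+2^{l/2}\vartheta$ with $\vartheta\in\nu^\perp$. On $\supp b$ one has $\lambda\eqsim1$ and $|\vartheta|\lesssim1$. Set
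\[
\nabla':=2^{-k/2}\Pi_\w^\perp\partial_v,\qquad\zeta:=\nabla'\Phi(v,\eta),\qquad e(v):=1+2^k|\w\cdot(v-x)|+2^k|v-x|^2 .
\]
All derivatives of $b$ with respect to $\nabla'$, $\partial_\lambda$ and $\partial_\vartheta$ are $O(2^{k(m+n)}e(v)^{-M})$. By homogeneity, $\zeta=\lambda\zeta_0(v,\vartheta/\lambda)$, where all derivatives of $\zeta_0$ of positive order with respect to $\nabla'$ and $\partial_\vartheta$ are $O(1)$. Hence the coefficients of the operator $\lb\zeta\rb^{-2}(1-i\zeta\cdot\nabla')$, which fixes $e^{i\Phi}$, are $O(\lb\zeta\rb^{-1})$ together with all such derivatives. Integrating by parts $2M$ times replaces $b$ by an amplitude whose $(\lambda,\vartheta)$-derivatives are
\[
O\big(2^{k(m+n)}e(v)^{-M}\lb\zeta\rb^{-2M}\big).
\]

For each relevant $v$, choose $\eta_v$ with $(v,\eta_v)\in\supp b$, and set $c_v:=(\partial_\eta\Phi(v,\eta_v),\hat\eta_v)\in K$. Then $\chi c_v=(v,\w_v)$ with $\w\cdot\w_v\geq0$. For all $\eta$ with $(v,\eta)\in\supp b$ we get
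\[
\lb\zeta(v,\eta)\rb\eqsim\lb\zeta(v,\eta_v)\rb\eqsim1+2^{k/2}|\w-\w_v| .
\]
Consequently $e(v)\lb\zeta\rb^2\gtrsim w_k(z,\chi c_v)$.

\emph{Integration by parts in $\eta$.} Set $Y:=\partial_\eta\Phi(v,\nu)$. By homogeneity and Taylor's formula, $\Phi(v,\eta)-Y\cdot\eta$ has bounded $(\lambda,\vartheta)$-derivatives of all orders. The $\eta$-integral therefore contributes the volume $2^{l(n+1)/2}$ and a factor $w_l((Y,\nu),z')^{-N}$. Since $\nu\cdot\partial_\eta^2\Phi(v,\nu)=0$, we have $d((Y,\nu),c_v)\lesssim2^{-l/2}$. Taking $M=N+n+1$, we conclude that
\[
|I|\lesssim2^{k(m+n)}\sup_{c\in K}w_k(z,\chi c)^{-N}w_l(c,z')^{-N}\cdot2^{k\frac{n+1}2}\int_{\Rn}e(v)^{-n-1}dv .
\]
The last factor is $O(1)$, and $|k-l|\lesssim1$.
\end{proof}

\begin{proposition}\label{prop:pointwise}
Let $T\in I^m(\chi)$, and suppose that the symbols of its summands of the kind (b) vanish for $|\eta|\leq1$. Then there is a compact $K\subseteq U$ such that, for all $A>0$ and $f\in\mathcal S'(\Rn)$,
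\begin{equation}\label{eq:pointwise}
|W_kTf(z)|\lesssim_A2^{km}\sup_{c\in K}w_k(z,\chi c)^{-A}f_k^*(c).
\end{equation}
\end{proposition}

\begin{proof}
First let $T$ satisfy \eqref{eq:kernel}. This includes operators with kernel in $C_c^\infty$, for any nonempty compact $K\subseteq U$. Fix $\ba=(k,z)$, and let $c_0\in K$ minimize $w_k(z,\chi c)$. By \eqref{eq:bilip}, $w_k(c_0,c)\lesssim w_k(z,\chi c)$ for all $c\in K$, so
\[
\Omega((k,c_0),\bb)\lesssim w_k(z,\chi c)\,\Omega((k,c),\bb).
\]
Also $|Wf(\bb)|\leq\Omega((k,c),\bb)^Af_k^*(c)$. Take $N=A+n+1$ in \eqref{eq:kernel}. Then
\[
2^{-ln}|Wf(\bb)\lb T\phi_\bb,\phi_\ba\rb|\lesssim\Omega((k,c_0),\bb)^{-n-1}\,2^{km}\sup_{c\in K}w_k(z,\chi c)^{-A}f_k^*(c).
\]
Integrating in $\bb$ gives \eqref{eq:pointwise}, by \eqref{eq:repro} and \eqref{eq:Omega}.

It remains to treat a product $T_1S$ as in \eqref{eq:factor}. Let $K_1$ and $K_2$ be the compact sets for $T_1$ and $S$. For $z\in K_1$, the first part of the proof, \eqref{eq:Omega} and \eqref{eq:bilip} give
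\[
(Sf)_k^*(z)\lesssim\sup_{l\geq0,\,c\in K_2}\Omega((k,z),(l,\chi_2c))^{-A}f_l^*(c)\lesssim f_k^*(\chi_2^{-1}z).
\]
Inserting this into \eqref{eq:pointwise} for $T_1$ proves the claim, with $K=\chi_2^{-1}K_1$.
\end{proof}

\section{Contact transformations and mixed norms}\label{sec:comp}

In this section we prove the estimate that underlies the positive part of Theorem \ref{thm:main}.

\subsection{Images of smooth maps}

We need two results from quantitative geometry.

First, a subset of $\Rn$ defined by a bounded number of polynomial inequalities of bounded degree has a bounded number of connected components \cite{Milnor}.

Second, let $g$ be a $C^J$ map from a closed ball in $\Rn$ to $\R^i$, with $1\leq i\leq n$. By Yomdin's theorem (\cite{Yom83}, or \cite[Chapter 9]{YC}), for $0<\varepsilon\leq1$ the critical values of $g$ can be covered by
\begin{equation}\label{eq:Yomdin}
C\varepsilon^{-(i-1)-(n-i+1)/J}
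\end{equation}
balls of radius $\varepsilon$. The constant depends only on $n$, $J$, the ball, and a bound for $\|g\|_{C^J}$.

A direct application of such bounds to a map of rank at most $r$ gives covering numbers $O(\delta^{-r-\epsilon})$, which would miss the endpoint in Theorem \ref{thm:main}. The next lemma removes this loss. Its proof combines Yomdin's count of the components of fibers \cite{Yom85} with the Vitushkin--Ivanov bound for entropy in terms of variations \cite[Chapter 3]{YC}.

\begin{lemma}\label{lem:entropy}
Let $B\subseteq\Rn$ be a closed ball, and let $\Theta:B\to\Rn$ be smooth with $\rank d\Theta\leq r$ everywhere, where $r\leq n$. Then, for $0<\delta\leq1$, $\Theta(B)$ can be covered by $C\delta^{-r}$ balls of radius $\delta$. Here $C$ depends only on $B$ and a bound for $\|\Theta\|_{C^{2n+1}}$.
\end{lemma}

\begin{proof}
By composing with a projection of $S^n$ onto $B$, we may assume that $\Theta$ is defined on $S^n$. Set $J:=2n+1$, and let $b_0(E)$ be the number of connected components of a set $E$.

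We first show that, for smooth $g:S^n\to\R^i$ with $1\leq i\leq n$,
\begin{equation}\label{eq:variation}
\int_{\R^i}b_0(g^{-1}(y))\,dy\leq C,
\end{equation}
where $C$ depends only on a bound for $\|g\|_{C^J}$. Let $\Sigma$ be the set of critical values of $g$. By \eqref{eq:Yomdin}, its $\varepsilon$-neighborhood has measure $O(\varepsilon^{1-n/J})$.

Suppose that $y$ has distance greater than $\varepsilon\in(0,1]$ from $\Sigma$. By Ehresmann's theorem, $g$ is a trivial fibration over the open ball $B(y,\varepsilon)$. Hence distinct components of $g^{-1}(y)$ lie in distinct components of $g^{-1}(B(y,\varepsilon))$. Cover $S^n$ by $O(\varepsilon^{-n/J})$ coordinate cubes $Q$, on each of which $g$ differs by at most $\varepsilon/3$ from a Taylor polynomial $P$ of degree less than $J$. Then
\[
Q\cap g^{-1}(y)\subseteq\{x\in Q\mid|P(x)-y|\leq\varepsilon/3\}\subseteq g^{-1}(B(y,\varepsilon)),
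\]
and the middle set has $O(1)$ components. So $Q$ meets $O(1)$ components of $g^{-1}(y)$, and $b_0(g^{-1}(y))\lesssim\varepsilon^{-n/J}$. The image of $g$ is bounded and $1-2n/J>0$, so summation over dyadic $\varepsilon$ yields \eqref{eq:variation}.

Next, for $\tau\in[0,\delta)^n$, consider the closed cubes of the grid $\tau+\delta\Z^n$. Suppose that such a cube meets $E:=\Theta(S^n)$. Choose a closed face $F$ of this cube, possibly the cube itself, that meets $E$ and has minimal dimension. Then $E$ misses the relative boundary of $F$. Hence $\Theta^{-1}(F)$ contains a component of the preimage of the affine span of $F$. That preimage equals $\Theta_I^{-1}(\tau_I+\delta j)$ for some $I\subseteq\{1,\dots,n\}$ and $j\in\Z^I$, where $\Theta_I=(\Theta_i)_{i\in I}$. Different faces with the same span give different components, and a face belongs to at most $2^n$ cubes. So the number of cubes that meet $E$ is at most
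\[
2^n\Big(1+\sum_{I\neq\emptyset}\sum_{j\in\Z^I}b_0\big(\Theta_I^{-1}(\tau_I+\delta j)\big)\Big).
\]
The average over $\tau$ of the sum over $j$ is $\delta^{-|I|}\int b_0(\Theta_I^{-1}(y))\,dy$. If $|I|>r$, then every value of $\Theta_I$ is critical, so this integral vanishes by Sard's theorem. For $|I|\leq r$ we use \eqref{eq:variation}. Thus, for some $\tau$, only $O(\delta^{-r})$ cubes meet $E$.
\end{proof}

\subsection{A maximal function on the sphere}

Fix $\chi:U\to V$ and a compact $K\subseteq U$, and write $r:=r(\chi)$. For a cap $D\subseteq\Sn$ of radius $\delta_D$, define its \emph{shadow} by
\[
\Sh(D):=\{\pi z\mid z\in K,\ \pi\chi z\in D\}.
\]

\begin{lemma}\label{lem:shadow}
One has $|\Sh(D)|\lesssim\delta_D^{n-1-r}$. Moreover, for $1<\alpha<\infty$, the operator
\[
\mathcal Nh(\w):=\sup\Big\{\delta_D^{r/\alpha}\fint_D|h|\ \Big|\ \delta_D\leq1,\ \w\in\Sh(D)\Big\}
\]
is bounded on $L^\alpha(\Sn)$. Here $\sup\emptyset=0$.
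\end{lemma}

\begin{proof}
Cover $\chi K$ by finitely many products $B\times D_0\subseteq V$ of a closed ball and a closed cap. If $\w_0\in D\cap D_0$, then $\pi\chi^{-1}(B\times(D\cap D_0))$ lies within $O(\delta_D)$ of the image of $B$ under $x\mapsto\pi\chi^{-1}(x,\w_0)$. This map has rank at most $r$ by \eqref{eq:inverse}, and its derivatives are bounded uniformly in $\w_0$. Lemma \ref{lem:entropy} now gives the first claim.

For $j\in\Z$, let $\mathcal D_j$ consist of the caps of radius at most $1$ with $2^j<\fint_D|h|\leq2^{j+1}$. The Vitali covering lemma provides a disjoint subfamily $\mathcal D_j'$ such that each $D\in\mathcal D_j$ satisfies $D\subseteq5D'$ and $\delta_D\leq2\delta_{D'}$ for some $D'\in\mathcal D_j'$. Hence
\[
(\mathcal Nh)^\alpha\lesssim\sum_j2^{j\alpha}\sum_{D'\in\mathcal D_j'}\delta_{D'}^r\ind_{\Sh(5D')} .
\]
By the first claim, $\delta_{D'}^r|\Sh(5D')|\lesssim|D'|$. With $M$ the uncentered maximal operator on $\Sn$, we obtain
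\[
\int_{\Sn}(\mathcal Nh)^\alpha\lesssim\sum_j2^{j\alpha}|\{Mh>2^j\}|\lesssim\|h\|_\alpha^\alpha.\qedhere
\]
\end{proof}

\subsection{The composition estimate}

\begin{proposition}\label{prop:comp}
Let $\chi:U\to V$ be a contact transformation, $K\subseteq U$ compact, $p,q,u\in(0,\infty)$ and $\gamma:=\frac{r(\chi)}2|\frac1p-\frac1q|$. Then, for tame $F$,
\[
\|(2^{-k\gamma}\ind_KF_k\circ\chi)_k\|_{q,p,u}\lesssim\|F\|_{q,p,u}.
\]
\end{proposition}

\begin{proof}
For $p=q$ this is a change of variables. The statement is unchanged if we replace $F$ by $F^t$ and $(q,p,u)$ by $(q,p,u)/t$. So in each of the two remaining cases we may assume that $p,q,u>2$.

\emph{The case $q<p$.} Define $v>2$ by $\frac1v=\frac1q-\frac1p$, so that $\gamma=\frac r{2v}$. Let $g(\w):=\|F(\cdot,\w)\|_{L^p(\ell^u)}$, and normalize $\|g\|_q=1$. Set
\[
h(\w):=g(\w)^{q/v},\qquad H_k(x,\w):=F_k(x,\w)/h(\w),
\]
with $H_k=0$ where $g\in\{0,\infty\}$. Then $F_k=hH_k$ almost everywhere, and $\|h\|_v=\|H\|_{p,p,u}=1$.

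By tameness, $F_k(z')$ is bounded by a multiple of its average over the ball of radius $2^{-k/2}$ around $z'$. The slices of this ball with fixed direction have measure $O(2^{-k(n+1)/2})$. So the Cauchy--Schwarz inequality gives
\[
F_k(z')\lesssim\Big(\fint_Dh^2\Big)^{1/2}\big(P_kH_k^2(z')\big)^{1/2},
\]
where $D$ is the cap of radius $2^{-k/2}$ around $\pi z'$. If $z'=\chi z$ with $z\in K$, then $\pi z\in\Sh(D)$. Take $\alpha:=v/2$ in Lemma \ref{lem:shadow}. Since $\delta_D^{r/\alpha}=2^{-2k\gamma}$, we obtain
\[
2^{-k\gamma}F_k(\chi z)\lesssim\big(\mathcal N(h^2)(\pi z)\big)^{1/2}\big(P_kH_k^2(\chi z)\big)^{1/2}\qquad(z\in K).
\]
The first factor depends neither on $k$ nor on the position. By H\"older's inequality in $\w$, the norm to be estimated is thus at most a multiple of
\[
\|\mathcal N(h^2)\|_{v/2}^{1/2}\,\big\|\big(\ind_K(P_kH_k^2)^{1/2}\circ\chi\big)_k\big\|_{p,p,u}.
\]
The first factor is $O(1)$ by Lemma \ref{lem:shadow}. The second is $O(1)$ by a change of variables and Lemma \ref{lem:P}.

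\emph{The case $q>p$.} Let $G\geq0$ satisfy $\|G\|_{q',p',u'}\leq1$, and let $K'\subseteq U$ be a compact neighborhood of $K$. By \eqref{eq:local} with $t=1$, the symmetry of $P_k$ and a change of variables,
\begin{align*}
\sum_k2^{-k\gamma}\int_K(F_k\circ\chi)\,G_k&\lesssim\sum_k2^{-k\gamma}\int_{K'}(F_k\circ\chi)\,P_kG_k\\
&\lesssim\|F\|_{q,p,u}\,\big\|\big(2^{-k\gamma}\ind_{\chi K'}(P_kG_k)\circ\chi^{-1}\big)_k\big\|_{q',p',u'} .
\end{align*}
Now $q'<p'$, the sequence $(P_kG_k)_k$ is tame, and $r(\chi^{-1})=r(\chi)$. So the last factor is $O(1)$, by the first case and Lemma \ref{lem:P}.
\end{proof}

\section{Boundedness properties of Fourier integral operators}\label{sec:bounded}

In this section we prove Theorems \ref{thm:main} and \ref{thm:offdiag}. The parameter $A$ in the definition of $f^*$ is fixed, and large enough for all smoothness indices that occur.

\subsection{Upper bounds}

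\begin{proof}[Proof of the first statement of Theorem \ref{thm:main}]
From each summand in standard form we split off a part $T_0$ with symbol supported in $\{|\eta|\leq2\}$, such that the remaining symbol vanishes for $|\eta|\leq1$. Each $x$-derivative of the kernel of $T_0$ is the Fourier transform in $\eta$ of a compactly supported Mikhlin symbol. It is therefore $O(\lb y\rb^{-n})$, and it lies in $L^{p'}_y$ uniformly in $x$. Since $T_0=T_0\rho(D)$ and the kernel has compact support in $x$, the operator $T_0$ maps $\La^{q,p}_{s+m+\gamma}$ continuously into $\mathcal S(\Rn)\subseteq\La^{q,p}_s$.

We may thus assume that \eqref{eq:pointwise} holds. Let $K'\subseteq V$ be a compact neighborhood of $\chi K$. By \eqref{eq:local}, applied to $\chi^{-1}$,
\[
|W_kTf|\lesssim2^{km}\big(P_k(\ind_{K'}(f_k^*)^{1/2}\circ\chi^{-1})\big)^2 .
\]
Proposition \ref{prop:Peetre}, Lemma \ref{lem:P} and Proposition \ref{prop:comp} for $\chi^{-1}$ now give
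\[
\|Tf\|_{\La^{q,p}_s}\lesssim\|(\ind_{K'}f_k^*\circ\chi^{-1})_k\|_{q,p;s+m}\lesssim\|f^*\|_{q,p;s+m+\gamma}\lesssim\|f\|_{\La^{q,p}_{s+m+\gamma}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the first statement of Theorem \ref{thm:offdiag}]
By \cite[Theorem 6.4]{HPRY}, for $1\leq p\leq\tilde p<\infty$ and $1\leq q<\infty$ one has
\[
\La^{q,p}_{s+\frac{n+1}2(\frac1p-\frac1{\tilde p})}\subseteq\La^{q,\tilde p}_s .
\]
Choose $p\in[p_1,p_2]$, and $q$ between $q_1$ and $q_2$, such that $|\frac1p-\frac1q|=\Lambda$. Use this embedding and Corollary \ref{cor:embed} to pass from $(q_1,p_1)$ to $(q,p)$. Then apply Theorem \ref{thm:main}, and pass from $(q,p)$ to $(q_2,p_2)$ in the same way. The losses add up to $\gamma(r(\chi))$.
\end{proof}

\begin{remark}\label{rem:global}
Corollary \ref{cor:embed} also allows one to pass from $(q,p)$ to $(p,p)$ and back. Hence any operator that is bounded on $\La^{p,p}_s$ for all $s$ loses at most $\frac{n-1}2|\frac1p-\frac1q|$ derivatives on $\La^{q,p}_s$. This covers the FIOs of order zero associated with a global canonical graph in \cite[Corollary 6.6]{HPRY}.
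\end{remark}

\subsection{Lower bounds}

The second statement of Theorem \ref{thm:main} is a special case of that of Theorem \ref{thm:offdiag}.

\begin{proof}[Proof of the second statement of Theorem \ref{thm:offdiag}]
Let $T$ be elliptic at $c_0$, and set $r:=r_\chi(c_0)$. Let $k$ be large and $\delta:=2^{-k/2}$. All points $c$ below lie in a small fixed neighborhood of $c_0$.

\emph{A single packet.} Fix $\theta\in C_c^\infty((-\frac12,\frac12))$ with $\theta(0)=1$. For $c=(y,\nu)$, define
\[
\widehat{g_c}(\xi):=2^{-k\frac{3n+1}4}e^{-iy\cdot\xi}\,\theta(2^{-k}\nu\cdot\xi-1)\,\theta(2^{-k}|\Pi_\nu^\perp\xi|^2).
\]
Then $\|g_c\|_2^2\eqsim2^{-kn}$. As in \eqref{eq:gram}, and then by Proposition \ref{prop:pointwise} and \eqref{eq:bilip}, for every $N$ we have
\begin{equation}\label{eq:packet}
|Wg_c(\bb)|\lesssim\Omega((k,c),\bb)^{-N},\qquad|WTg_c(\bb)|\lesssim2^{km}\Omega((k,\chi c),\bb)^{-N}.
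\end{equation}
By ellipticity, $T$ has a microlocal left parametrix $T'$ of order $-m$ near $c_0$. The function $(I-T'T)g_c$ is $O(2^{-Nk})$ in every $L^2$-based Sobolev space. Hence $\|Tg_c\|_2\gtrsim2^{km}\|g_c\|_2$. Combined with \eqref{eq:repro} and \eqref{eq:packet}, this gives
\begin{align*}
2^{2km-kn}&\lesssim(Tg_c)_k^*(\chi c)\int_X2^{-ln}\Omega((k,\chi c),\bb)^A|WTg_c(\bb)|\,d\bb\\
&\lesssim2^{km-kn}(Tg_c)_k^*(\chi c).
\end{align*}
Thus
\begin{equation}\label{eq:large}
(Tg_c)_k^*(\chi c)\gtrsim2^{km}.
\end{equation}

\emph{Many packets.} Say that a finite set $E\subseteq Z$ has \emph{type} $(J,L)$ if it consists of $J$ directions with $L$ positions over each. We require the directions, and the positions over each direction, to be separated by a fixed multiple of $\delta$ in the Euclidean sense. Let $E^\sharp$ be the union of the $d$-balls of radius $\varepsilon\delta$ around the points of $E$, where $\varepsilon$ is small and fixed. These balls are disjoint, and
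\[
\|\ind_{E^\sharp}\|_{L^q_\w L^p_x}\eqsim(J\delta^{n-1})^{1/q}(L\delta^{n+1})^{1/p}.
\]
Suppose that $E$ has type $(J_1,L_1)$ and $\chi E$ has type $(J_2,L_2)$. Let $f:=\sum_{c\in E}\epsilon_cg_c$, with independent random signs $\epsilon_c$. By \eqref{eq:packet}, $|Wf|\lesssim\mathcal A_N\ind_{\{k\}\times E^\sharp}$. So Lemma \ref{lem:A} yields
\[
\|f\|_{\La^{q_1,p_1}_{s+m+\gamma}}\lesssim2^{k(s+m+\gamma)}\|\ind_{E^\sharp}\|_{L^{q_1}_\w L^{p_1}_x}.
\]
The map $h\mapsto h_k^*(z)$ is a seminorm. Hence Jensen's inequality, \eqref{eq:large} and tameness give
\[
\mathbb E\,(Tf)_k^*\geq\max_{c\in E}(Tg_c)_k^*\gtrsim2^{km}\ind_{(\chi E)^\sharp}.
\]
By Proposition \ref{prop:Peetre} and the triangle inequality, the assumed boundedness of $T$ forces
\begin{equation}\label{eq:test}
(J_2\delta^{n-1})^{1/q_2}(L_2\delta^{n+1})^{1/p_2}\lesssim\delta^{-2\gamma}(J_1\delta^{n-1})^{1/q_1}(L_1\delta^{n+1})^{1/p_1}.
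\end{equation}

\emph{Choice of the sets.} Let $i,j\in\Z_+$ with $j\leq r$ and $i+j\leq n-1$. Use product coordinates $\Rn\times\R^{n-1}$ on $Z$, centered at $c_0$, and let $\Xi$ be the differential of $\pi\chi$ at $c_0$. It is surjective, and it has rank $r$ on $\Rn\times\{0\}$. Choose $u_1,\dots,u_j\in\Rn\times\{0\}$ with linearly independent images under $\Xi$. Then choose $v_1,\dots,v_i$ such that their components in $\R^{n-1}$ are linearly independent, and such that $\Xi u_1,\dots,\Xi u_j,\Xi v_1,\dots,\Xi v_i$ are linearly independent. Both conditions hold generically. Near the origin, $\pi\chi$ is bi-Lipschitz on the span of these $i+j$ vectors. For a small fixed $\varepsilon'$, let
\[
E:=\Big\{\delta\sum_\alpha a_\alpha u_\alpha+\delta\sum_\beta b_\beta v_\beta\ \Big|\ a_\alpha,b_\beta\in\Z\cap[-\varepsilon'/\delta,\varepsilon'/\delta]\Big\}.
\]
Then $E$ has type $(J,L)$ and $\chi E$ has type $(JL,1)$, where $J\eqsim\delta^{-i}$ and $L\eqsim\delta^{-j}$. By \eqref{eq:inverse}, the same construction applies to $\chi^{-1}$, and it gives a set for which the two types are interchanged. Letting $\delta\to0$ in \eqref{eq:test} for both sets, we find
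\[
2\gamma\geq(n+1)\Big(\frac1{p_1}-\frac1{p_2}\Big)+(n-1-i)\Big(\frac1{q_1}-\frac1{q_2}\Big)+j\max\Big(\frac1{q_2}-\frac1{p_1},\frac1{p_2}-\frac1{q_1}\Big).
\]
Take $i=0$ if $q_1\leq q_2$, and $i=n-1-j$ otherwise. In both cases the inequality becomes
\[
2\gamma\geq2\gamma(0)+j\max\Big(\frac1{\max(q_1,q_2)}-\frac1{p_1},\ \frac1{p_2}-\frac1{\min(q_1,q_2)}\Big).
\]
The positive part of this maximum is $\Lambda$. Taking $j=0$ and $j=r$ proves that $\gamma\geq\gamma(r)$.
\end{proof}

\section{Wave equations}\label{sec:wave}

In this section we prove Theorems \ref{thm:growth} and \ref{thm:rigid}.

\subsection{The Euclidean half-wave group}

Let $H^p_\w$ be the parabolic Hardy space associated with $|\cdot|_\w$, and set $R_\delta:=\{|\w\cdot x|\leq\delta^2,\ |\Pi_\w^\perp x|\leq\delta\}$. We use three known facts, which hold uniformly in $\w$.
\begin{enumerate}
\item $\|\ph_\w(D)f\|_{H^p_\w}\eqsim\|\ph_\w(D)f\|_{\HT^{0,p}}$ for $1\leq p<\infty$ \cite[Proposition 2.9]{HPRY}.
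\item For $1<p<\infty$ one has $H^p_\w=L^p$, and for $1<p<2$ this is a complex interpolation space between $H^1_\w$ and $L^2$ \cite{CT}.
\item $H^1_\w$ has an atomic decomposition \cite{Cal}. An atom is supported in a translate of some $R_\delta$, is bounded by $|R_\delta|^{-1}$, and has mean zero.
\end{enumerate}
The upper bound below follows the exceptional set method of \cite{SSS}.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
We may assume that $s=0$.

\emph{Lower bound.} Let $0\neq\widehat f\in C_c^\infty(\{\frac18<|\xi|<\frac14\})$ and $u_t:=e^{it|D|}f$. The $\La^{q,p}_0$ norm of $u_t$ equals its $L^p$ norm. For $2\leq p\leq\infty$, stationary phase and Plancherel's theorem give $\|u_t\|_p\lesssim(1+|t|)^{-2s(p)}$. If $p\geq2$, use $f=e^{it|D|}u_{-t}$. If $p\leq2$, use $\|f\|_2^2\leq\|u_t\|_p\|u_t\|_{p'}$.

\emph{Kernel bounds.} For $|t|\leq1$, the upper bound is contained in \cite[Theorem 5.1]{HPRY}. We consider $t\geq1$, the case $t\leq-1$ being identical. Let $j\in\Z$ satisfy $t2^j\geq1$. Let $\theta$ be a bump adapted to the part of $\{|\xi|\eqsim2^j\}$ within angle $(t2^j)^{-1/2}$ of some $\nu\in\Sn$. Then $e^{it(|\xi|-\nu\cdot\xi)}\theta(\xi)$ is again such a bump. So the kernel of $e^{it|D|}\theta(D)$ is bounded by a multiple of
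\begin{equation}\label{eq:plate}
2^j(2^j/t)^{\frac{n-1}2}\big(1+2^j|\nu\cdot x+t|+(2^j/t)^{1/2}|\Pi_\nu^\perp x|\big)^{-N},
\end{equation}
which has integral $O(1)$.

\emph{Low frequencies.} The annulus $\{|\xi|\eqsim2^j\}$ splits into $O((t2^j)^{(n-1)/2})$ such pieces. By scaling, the frequencies $|\xi|\lesssim1/t$ contribute a kernel with $L^1$ norm $O(1)$. Hence, for $\tilde\rho\in C_c^\infty(\Rn)$, the operator $e^{it|D|}\tilde\rho(D)$ has norm $O(t^{(n-1)/2})$ on $L^1$. By interpolation and duality, its norm on $L^p$ is $O(t^{2s(p)})$.

\emph{High frequencies.} Fix $\w$. For $k\geq1$, let $\theta_k$ be $\beta_k^2$ times a smooth angular cutoff to $\{|\hat\xi-\w|\lesssim2^{-k/2}\}$, chosen so that $\theta_k\ph_\w=\beta_k^2\ph_\w$. For a finitely supported sequence with $|\epsilon_k|\leq1$, set $S:=\sum_k\epsilon_ke^{it|D|}\theta_k(D)$. We claim that
\begin{equation}\label{eq:H1}
\|S\|_{H^1_\w\to L^1}\lesssim t^{\frac{n-1}2}.
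\end{equation}
Assume this for the moment. Since $S$ is uniformly bounded on $L^2$, fact (2) and duality give $\|S\|_{H^p_\w\to L^p}\lesssim t^{2s(p)}$ for $1\leq p<\infty$. By Khintchine's inequality and fact (1),
\[
\Big\|\Big(\sum_{k\geq1}|\beta_k^2(D)\ph_\w(D)e^{it|D|}f|^2\Big)^{1/2}\Big\|_p\lesssim t^{2s(p)}\|\ph_\w(D)f\|_{\HT^{0,p}} .
\]
Together with the low-frequency bound, this proves the theorem after integration in $\w$.

It suffices to test \eqref{eq:H1} on an atom $h$ supported in $R_\delta$. We may assume that $\delta\leq1$. Indeed, a larger atom can be cut into pieces supported in translates of $R_1$, and for $\delta=1$ we will not use the mean zero condition. Split $\theta_k$ into $O(t^{(n-1)/2})$ pieces as in \eqref{eq:plate}, with $j=k$ and $|\nu-\w|\lesssim2^{-k/2}$. In particular, $e^{it|D|}\theta_k(D)$ has norm $O(t^{(n-1)/2})$ on $L^1$.

If $2^k\leq\delta^{-2}$, write $\theta_k=\theta_k\tilde\theta_k$ for a slightly wider bump $\tilde\theta_k$. The mean zero condition gives $\|\tilde\theta_k(D)h\|_1\lesssim2^{k/2}\delta$. So these terms contribute $O(t^{(n-1)/2})$ in total.

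Let $S'$ be the sum of the terms with $2^k>\delta^{-2}$, and set
\[
E:=\{x\mid\big||x|-t\big|\leq C\delta^2,\ |x+t\w|\leq Ct\delta\}.
\]
Then $|E|\lesssim t^{n-1}\delta^{n+1}$, so $\|S'h\|_{L^1(E)}\lesssim|E|^{1/2}\|h\|_2\lesssim t^{(n-1)/2}$. Outside the plate
\[
Q_\nu:=\{|\nu\cdot x+t|\leq\delta^2,\ |\Pi_\nu^\perp x|\leq t^{1/2}\delta\},
\]
the function \eqref{eq:plate} has integral $O(2^{-k/2}\delta^{-1})$. Since $|\nu-\w|\lesssim\delta$, every $x\in Q_\nu+R_\delta$ has the form $x=-t\nu+y$, with $|\nu\cdot y|\lesssim\delta^2$ and $|y|\lesssim t^{1/2}\delta$. Thus $||x|^2-t^2|\lesssim t\delta^2$ and $|x+t\w|\lesssim t\delta$, so $Q_\nu+R_\delta\subseteq E$ for large $C$. It follows that
\[
\|S'h\|_{L^1(\Rn\setminus E)}\lesssim t^{\frac{n-1}2}\sum_{2^k>\delta^{-2}}2^{-k/2}\delta^{-1}\lesssim t^{\frac{n-1}2}.
\]
This proves \eqref{eq:H1}.
\end{proof}

\subsection{Variable coefficients}

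Let $G(x,\xi)=\sum_{i,j}g^{ij}(x)\xi_i\xi_j$ be smooth and positive definite over a connected open set $O\subseteq\Rn$. Let $\chi_t$ be the local flow on $O\times\Sn$ induced by the Hamiltonian $H:=\sqrt G$.

\begin{proposition}\label{prop:metrics}
The following are equivalent.
\begin{enumerate}
\item[(i)] $r(\chi_t)=0$ for all $t$.
\item[(ii)] For each $z\in O\times\Sn$ there are nonzero $t_j\to0$ with $r_{\chi_{t_j}}(z)=0$.
\item[(iii)] There are a quadratic form $Q$, a vector $b\in\Rn$ and a $\kappa\in\R$ such that
\[
G(x,\xi)=(\kappa+b\cdot x)^2Q(\xi)\quad\text{or}\quad G(x,\xi)=Q(\xi)+2(b\cdot\xi)(x\cdot\xi)+\kappa(x\cdot\xi)^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Along the flow, $\dot\w=-\Pi_\w^\perp\partial_xH(x,\w)$. Consider the condition
\begin{equation}\label{eq:wedge}
\xi\wedge\partial_xH(x,\xi)\ \text{ is independent of }x.
\end{equation}
It makes the equation for $\w$ autonomous, so it implies (i), which implies (ii). Under (ii), the $t$-derivative of $\partial_y(\pi\chi_t(y,\nu))$ vanishes at $t=0$, which is \eqref{eq:wedge}. Both forms in (iii) satisfy \eqref{eq:wedge}.

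Now assume \eqref{eq:wedge}. Fix $x_0\in O$, and set $B(x,\xi):=\xi\wedge\partial_xG(x,\xi)$, which is a polynomial in $\xi$. Then each component of $B$ satisfies
\[
B_{ij}(x,\xi)^2G(x_0,\xi)=B_{ij}(x_0,\xi)^2G(x,\xi).
\]

Suppose first that $B(x_0,\cdot)\not\equiv0$. Positive definite quadratic forms in at least two variables are irreducible over $\R$. So unique factorization shows that $G(x,\cdot)$ is proportional to $G(x_0,\cdot)$. Hence $H(x,\xi)=\lambda(x)H(x_0,\xi)$, and \eqref{eq:wedge} says that $\nabla\lambda$ is constant. This is the first form.

Otherwise $B\equiv0$. Then $\partial_{x_i}G=2\ell(x,\xi)\xi_i$ for all $i$, with $\ell$ linear in $\xi$. Equality of mixed derivatives gives $\xi\wedge\partial_x\ell=0$, so $\partial_{x_i}\ell=\kappa(x)\xi_i$ for some function $\kappa$. For the same reason $\xi\wedge\nabla\kappa=0$ for all $\xi$, so $\kappa$ is constant. Integrating twice gives the second form.
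\end{proof}

Examples are $G=x_n^2|\xi|^2$ on the upper half-space, which is hyperbolic space, and $G=|\xi|^2-(x\cdot\xi)^2$ on the unit ball, which is a round hemisphere. For these metrics, Theorem \ref{thm:main} shows that every operator in $I^0(\chi_t)$ preserves every $\La^{q,p}_s$.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $h\in C_c^\infty(\Rn)$ equal $1$ on a large ball. Multiplication by $h$ has angular rank zero, so it is bounded on $\La^{q,p}_s$ by Theorem \ref{thm:main}. Hence $he^{it\sqrt L}h$ is bounded for each $t$ in the given sequence. By the standard parametrix construction \cite[Chapter 4]{Sogge}, this operator belongs to $I^0(\chi_{-t})$. It is elliptic at any prescribed $z\in Z$ if the ball is large enough. Since $p\neq q$, Theorem \ref{thm:main} gives $r_{\chi_{-t}}(z)=0$. So Proposition \ref{prop:metrics} applies with $O=\Rn$, and the $g^{ij}$ are polynomials. Being bounded, they are constant.
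\end{proof}

\end{document}
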